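\documentclass[a4paper,10pt]{article}
\usepackage[hmarginratio=1:1, bottom=3.5cm, top=2.5cm]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{ex}[theo]{Example}
\newtheorem{quest}[theo]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}

\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Soc}{\operatorname{Soc}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Z}{\mathbb Z}

\title{On the Hypercentrality of Dedekind Skew Braces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A skew brace is {\it Dedekind} when each of its sub-skew braces is an ideal. Caranti, Del Corso, Di Matteo, Ferrara and Trombetti proved that such a skew brace is hypercentral if it is built up from locally finite and cyclic pieces, and they asked whether any hypothesis is needed. We show that one is needed, and we find a necessary and sufficient one. The main results are the following.
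\begin{itemize}
\item A Dedekind skew brace is hypercentral if and only if it is locally graded, and also if and only if no non-zero element $b$ lies in the sub-skew brace generated by $b\ast b$.
\item A locally graded Dedekind skew brace is centrally nilpotent of class at most $2$ if its additive group is non-periodic or a $p$-group of infinite exponent. Its class is at most $e+1$ if that group has exponent $p^e$.
\item There are continuum many countably infinite braces without proper non-zero sub-skew braces. They are Dedekind and have zero centre.
\end{itemize}
These results, together with a further example, answer all three questions of the above authors.
\end{abstract}

\medskip
\noindent{\bf Keywords}: Dedekind skew brace; hypercentrality; locally graded; regular affine action

\medskip
\noindent {\bf 2020 Mathematics Subject Classification}\\
{\it Primary}: 16T25\\
{\it Secondary}: 16N20, 20E05, 20F19

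\section{Introduction}

Braces were defined by Rump \cite{Rump}, and skew braces by Guarnieri and Vendramin \cite{GV}, as algebraic tools for handling non-degenerate set-theoretic solutions of the Yang--Baxter equation. A {\it skew brace} is a set $B$ with two group operations $+$ and $\circ$ such that
$$a\circ(b+c)=a\circ b-a+a\circ c\qquad(a,b,c\in B),$$
and it is a {\it brace} if $(B,+)$ is abelian. Nilpotency conditions on skew braces correspond to retractability properties of solutions, so it is useful to know what forces them.

One candidate is the {\it Dedekind} property, which requires every sub-skew brace to be an ideal. For groups it implies nilpotency of class at most $2$, by the theorem of Dedekind and Baer. Ballester-Bolinches, Esteban-Romero, Kurdachenko and P\'erez-Calabuig showed in \cite{BEKP1} that finite Dedekind braces are centrally nilpotent. In \cite{BEKP2} they studied non-periodic Dedekind braces, mostly under assumptions on the socle series. Caranti, Del Corso, Di Matteo, Ferrara and Trombetti \cite{CDDFT} extended the theory to skew braces. By their main result \cite[Theorem 3.5]{CDDFT}, a Dedekind skew brace is hypercentral if it has an ascending series of ideals in which each factor is locally finite or has a cyclic additive or multiplicative group. In \cite[Question 3.13]{CDDFT} they ask:
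\begin{itemize}
\item[(Q1)] whether all Dedekind skew braces are hypercentral;
\item[(Q2)] whether their hypersocle and hypercentre agree, at least for torsion-free additive groups;
\item[(Q3)] whether finite Hirsch length is superfluous in their criterion for central nilpotency \cite[Corollary 3.9 (2)]{CDDFT}.
\end{itemize}
We answer (Q1) and (Q2) negatively and (Q3) positively. Here is an outline of the results.

\begin{itemize}
\item {\it A Dedekind skew brace is hypercentral exactly when it is locally graded.}\\
This is part of Theorem \ref{thA}, which also shows that infinite simple sections are the only obstruction. No ascending series is assumed. Thus the theorem covers residually finite, hypocentral and two-sided Dedekind skew braces (Corollary \ref{corA}).

\item {\it A locally graded Dedekind skew brace either has class at most $2$ or is a restricted direct product of centrally nilpotent primary components.}\\
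Theorem \ref{thB} characterizes the non-periodic ones. Earlier descriptions assumed multipermutational level $2$ (\cite[Theorem C]{BEKP2}, \cite[Corollary 3.12]{CDDFT}), which turns out to be automatic. The theorem also bounds the class of the primary components. It follows that both the Hirsch length and the solubility assumptions can be removed in (Q3), as long as the skew brace is locally graded (Corollary \ref{corB}).

\item {\it Every vector space of countably infinite dimension over a prime field is the additive group of $2^{\aleph_0}$ non-isomorphic braces without proper non-zero sub-skew braces.}\\
This is Theorem \ref{thC}, and it settles (Q1). By contrast, a non-zero finite skew brace without such substructures has prime order \cite[Theorem A]{BEJP}. An extension of one of these braces settles (Q2) (Example \ref{exsocle}).
\end{itemize}

The notation is collected in the next section. Of the structure theory in \cite{CDDFT}, our proofs need only the finite case.

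\section{Preliminaries}

Let $(B,+,\circ)$ be a skew brace, and let $0$ be the common identity of its two groups. Additive multiples and multiplicative powers of $b$ are written $nb$ and $b^n$. Put
$$\lambda_a(b)=-a+a\circ b,\qquad a\ast b=\lambda_a(b)-b,\qquad [a,b]_+=a+b-a-b.$$
Then $\lambda$ is a homomorphism from $(B,\circ)$ to $\operatorname{Aut}(B,+)$, and
\begin{equation}\label{star}
a\ast(b+c)=a\ast b+b+a\ast c-b,\qquad (a\circ b)\ast c=a\ast(b\ast c)+b\ast c+a\ast c.
\end{equation}

A {\it sub-skew brace} is a subgroup for both operations. Examples are $\Ker(\lambda)$ and the characteristic subgroups of $(B,+)$. We write $\gen X$, $\gen X_+$ and $\gen X_\circ$ for the sub-skew brace and the two subgroups generated by $X$. A sub-skew brace $I$ is an {\it ideal} if it is $\lambda$-invariant and normal in both groups. Equivalently, $x\ast b$, $b\ast x$ and $[x,b]_+$ lie in $I$ for all $x\in I$ and $b\in B$. Sums of ideals are ideals. A {\it section} is a quotient of a sub-skew brace, and sections of Dedekind skew braces are Dedekind.

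A skew brace is {\it trivial} if its operations coincide, and {\it abelian} if they are moreover commutative. When we call a skew brace a {\it cyclic group}, we mean that it is abelian with a cyclic underlying group. If both groups of $B$ are abelian, then $(B,+,\ast)$ is a commutative Jacobson radical ring with adjoint operation $\circ$ (see \cite{Rump}).

We say that $a$ and $b$ {\it commute} if $a\ast b=b\ast a=[a,b]_+=0$. This happens precisely when $b$ is fixed by each of the maps
$$x\mapsto\lambda_a(x),\qquad x\mapsto a+x-a,\qquad x\mapsto a\circ x\circ a^{-1},$$
which we call the {\it three actions} of $a$. They induce group automorphisms on every abelian ideal. The {\it centre} $Z(B)$ consists of the elements commuting with all of $B$, and the {\it socle} is $\Soc(B)=\Ker(\lambda)\cap Z(B,+)$. Iterating these ideals transfinitely gives the series $Z_\alpha(B)$ and $\Soc_\alpha(B)$, whose last terms are the {\it hypercentre} and the {\it hypersocle}. The skew brace is {\it hypercentral} if it equals its hypercentre. It is {\it centrally nilpotent of class at most $n$} if $B=Z_n(B)$. For a fixed integer $n$ this condition is given by identities, so it can be tested on finitely generated sub-skew braces.

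Put $\Gamma_1(B)=B$, and let $\Gamma_{n+1}(B)$ be the least ideal modulo which $\Gamma_n(B)$ is central. Then $B=Z_n(B)$ if and only if $\Gamma_{n+1}(B)=\{0\}$. We call $B$ {\it hypocentral} if the transfinite continuation of this series reaches $\{0\}$. The ideal $B'=\Gamma_2(B)$ is additively generated by the elements $a\ast b$ and $[a,b]_+$. If $B'\leq Z(B)$, then $\lambda_{a+b}=\lambda_{a\circ b}$, so by \eqref{star} the operation $\ast$ is additive in each variable, as is $[\ ,\ ]_+$.

An element $b$ is {\it square-zero} if $b\ast b=0$. We shall use the following two facts freely.

\begin{lem}[{\cite[Lemma 2.1 and Corollary 3.7]{CDDFT}}]\label{known}
A square-zero element $b$ of a skew brace generates a cyclic group $\gen b=\gen b_+=\gen b_\circ$. A Dedekind skew brace of finite order is centrally nilpotent.
\end{lem}

The next lemma is essentially Tsang's version of Gr\"un's lemma \cite{Tsang}, where it is stated with $B\ast B$ in place of $B'$.

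\begin{lem}\label{grun}
Let $B$ be a skew brace. If $x\in Z_2(B)$ and $y\in B'$, then $x\ast y=[x,y]_+=0$. In particular, $\Gamma_n(B)/\Gamma_{n+2}(B)$ is abelian for all $n\geq2$.
\end{lem}
\begin{proof}
The maps $f(d)=x\ast d$ and $g(d)=[x,d]_+$ are homomorphisms from $(B,+)$ to $Z(B)$, so they vanish on additive commutators. Let $c\in B$. The multiplicative commutator of $x$ and $c$ is central, so $\lambda_x\lambda_c=\lambda_c\lambda_x$ and $f(\lambda_c(d))=\lambda_c(f(d))=f(d)$. Since $\lambda_c(x)\in x+Z(B)$, we also have $g(\lambda_c(d))=\lambda_c(g(d))=g(d)$. Hence $f$ and $g$ vanish on each $c\ast d$, and so on $B'$. For the last assertion, apply this to $B/\Gamma_{n+2}(B)$.
\end{proof}

\section{Dedekind skew braces and hypercentrality}

The first of the following notions is borrowed from group theory.

\begin{defn}
A skew brace $B$ is {\it locally graded} if each non-zero finitely generated sub-skew brace has a non-zero finite quotient. For $b\in B$ put
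$$b_{(0)}=b,\qquad b_{(n+1)}=b_{(n)}\ast b_{(n)}.$$
We call $b$ {\it nil} if $b_{(n)}=0$ for some $n$.
\end{defn}

\begin{theo}\label{thA}
For a Dedekind skew brace $B$, the following are equivalent.
\begin{itemize}
\item[\textnormal{(1)}] $B$ is hypercentral.
\item[\textnormal{(2)}] $B$ has no infinite simple section.
\item[\textnormal{(3)}] $B$ is locally graded.
\item[\textnormal{(4)}] $b\notin\gen{b\ast b}$ for every non-zero $b\in B$.
\item[\textnormal{(5)}] Every element of $B$ is nil.
\item[\textnormal{(6)}] $B=Z_\omega(B)$.
\end{itemize}
\end{theo}

The main implication is (4)$\Rightarrow$(5), which we shall reduce to commutative algebra. We begin with (5)$\Rightarrow$(6). This could be deduced from \cite[Theorem 3.5]{CDDFT}, but a direct argument is short.

\begin{lem}\label{nil}
Let $B$ be a Dedekind skew brace generated by nil elements.
\begin{itemize}
\item[\textnormal{(1)}] Every infinite finitely generated sub-skew brace contains an infinite cyclic group as a sub-skew brace.
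\item[\textnormal{(2)}] Every sub-skew brace which is a cyclic group of prime or infinite order lies in $Z(B)$.
\item[\textnormal{(3)}] Every finitely generated sub-skew brace lies in $Z_n(B)$ for some integer $n$.
\end{itemize}
\end{lem}
\begin{proof}
Each factor $\gen{b_{(n)}}/\gen{b_{(n+1)}}$ is a cyclic group. A finitely generated sub-skew brace $C$ lies in a finite sum of ideals $\gen b$ with $b$ nil. Hence $C$ has a finite series of ideals of $B$ whose factors are cyclic groups of prime or infinite order. In particular, all elements of $B$ are nil, and the hypothesis passes to sections.

(1)\quad Let $D/E$ be the lowest infinite factor of the series, with generator $d+E$. The group $(D,+)$ is generated by the finite set $E\cup\{d\}$, and the powers of $\lambda_d$ preserve each coset of $E$ in $D$. So some $\lambda_d^k$ with $k>0$ is the identity on $D$. Then $d^k$ is square-zero and has infinite order.

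(2)\quad Let $I$ have prime order, and let $b\in B$. To show that $b$ commutes with the elements of $I$, we may assume $B=I+\gen b$. Choose an ideal $J$ maximal subject to $I\cap J=\{0\}$. Every non-zero sub-skew brace of $B/J$ contains the image of $I$, so $B/J$ is finite by (1). Its centre is therefore non-zero and contains the image of $I$. Thus $x\ast b$, $b\ast x$ and $[x,b]_+$ lie in $I\cap J=\{0\}$ for all $x\in I$.

If $I$ is infinite cyclic, then $I/pI$ is central in $B/pI$ for every prime $p$. Since $\bigcap_p pI=\{0\}$, again $I$ is central.

(3)\quad By (2), applied to quotients of $B$, each factor of the series of $C$ is a central factor of $B$.
\end{proof}

\begin{lem}\label{cyclic}
Let $B=\gen b$ be a centrally nilpotent Dedekind skew brace, and put $c=b\ast b$. Then $B'=\gen c=\gen c_+=\gen c_\circ$.
\end{lem}
\begin{proof}
As $B/\gen c$ is abelian, $B'=\gen c$. Write $\Gamma_n=\Gamma_n(B)$, and let $H$ be either $\gen c_+$ or $\gen c_\circ$. We show by induction on $n\geq 2$ that $H$ meets every coset of $\Gamma_n$ in $B'$, and that $\Gamma_n=\gen d$ for some $d\in H$. For $n=2$ take $d=c$.

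Assume the claim for $n$. By Lemma \ref{grun}, $\Gamma_n/\Gamma_{n+2}$ is abelian, so it is a cyclic group generated by the image of $d$. Hence $H$ meets every coset of $\Gamma_{n+1}$ in $\Gamma_n$, and therefore every coset of $\Gamma_{n+1}$ in $B'$. Moreover, $\Gamma_{n+1}=\gen{d'}+\Gamma_{n+2}$ for some $d'\in H$. In the centrally nilpotent skew brace $B/\gen{d'}$, the lower central terms of index $n+1$ and $n+2$ coincide, so they vanish. Thus $\Gamma_{n+1}=\gen{d'}$, which completes the induction. Taking $n$ large gives $H=B'$.
\end{proof}

\begin{lem}\label{ring}
If both groups of a Dedekind skew brace $B$ are abelian, then every element of $B$ is nil.
\end{lem}
\begin{proof}
We must show that every element of the commutative radical ring $(B,+,\ast)$ is nilpotent. If $b$ is not, then the ring obtained by adjoining an identity has a prime ideal avoiding $b$. So $B$ has a non-zero homomorphic image $R$ which is a subring of a field. The brace $R$ is Dedekind. For $x\in R$ we have $1+x\neq0$, and the $\circ$-inverse of $x$ is $-x/(1+x)\in R$.

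We claim that there is $x\in R$ such that $1+x$ is not a unit of the subring $\Z[x]$ generated by $1$ and $x$. Take $0\neq y\in R$. If $y$ is transcendental over the prime field, put $x=y$. Otherwise $y$ is a root of an integer polynomial whose constant term is non-zero in the field, so $0\neq n\cdot1\in R$ for some integer $n>0$. Since $-1\notin R$, the characteristic is zero, and we may put $x=n$.

Localize $\Z[x]$, inside the field, at a prime ideal containing $1+x$. Let $\mathfrak m$ be the maximal ideal of the resulting local ring. The subring $R\cap\mathfrak m$ is closed under $y\mapsto-y/(1+y)$. It is therefore a sub-skew brace, and so an ideal of $R$. It contains $x+x^2$, so it also contains
$$\frac{-x}{1+x}\,(x+x^2)=-x^2.$$
This is impossible, because $x\equiv-1$ modulo $\mathfrak m$.
\end{proof}

Together these lemmas give a chain condition that holds in every Dedekind skew brace.

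\begin{lem}\label{chain}
Let $B$ be a Dedekind skew brace and $b\in B$. Then the chain $\gen{b_{(0)}}\geq\gen{b_{(1)}}\geq\gen{b_{(2)}}\geq\ldots$ is eventually constant.
\end{lem}
\begin{proof}
Put $B_n=\gen{b_{(n)}}$. Passing to a section, we may assume that $B=B_0$ and $\bigcap_nB_n=\{0\}$, and we have to prove that $b$ is nil. For $n\geq1$, the quotient $B/B_n$ is generated by one nil element, so it is centrally nilpotent by Lemma \ref{nil}. By Lemma \ref{cyclic}, both groups of $B_1/B_n$ are cyclic. As the $B_n$ intersect in $\{0\}$, both groups of $B_1$ are abelian. Now Lemma \ref{ring} shows that $b_{(1)}$ is nil.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
(1)$\Rightarrow$(2).\quad A simple section is hypercentral, hence abelian, and so has prime order.

(2)$\Rightarrow$(3).\quad By Zorn's lemma, a non-zero finitely generated skew brace has a simple quotient.

(3)$\Rightarrow$(4).\quad Suppose $b\in\gen{b\ast b}$. Every quotient $Q$ of $\gen b$ satisfies $Q=Q'$. If $Q$ is finite, then it is centrally nilpotent, so $Q=\{0\}$. Hence $b=0$.

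(4)$\Rightarrow$(5).\quad Given $b$, Lemma \ref{chain} provides $n$ with $b_{(n)}\in\gen{b_{(n)}\ast b_{(n)}}$. Thus $b_{(n)}=0$.

Finally, (5)$\Rightarrow$(6) is Lemma \ref{nil} (3), and (6)$\Rightarrow$(1) is clear.
\end{proof}

Recall that $B$ is {\it two-sided} if also $(a+b)\circ c=a\circ c-c+b\circ c$ for all $a,b,c\in B$.

\begin{cor}\label{corA}
A Dedekind skew brace $B$ is hypercentral in each of the following cases.
\begin{itemize}
\item[\textnormal{(1)}] $B$ is hypocentral; for example, $B$ is residually finite or residually centrally nilpotent.
\item[\textnormal{(2)}] $(B,+)$ has no infinite characteristically simple section.
\item[\textnormal{(3)}] $B$ is two-sided.
\end{itemize}
\end{cor}
\begin{proof}
An element $b$ with $b\in\gen{b\ast b}$ lies in every term of the transfinite lower central series. This gives (1).

For the other cases, let $M$ be a simple section of $B$. We must show that $M$ is finite. It has no proper non-zero sub-skew braces, so $(M,+)$ is characteristically simple. This gives (2).

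In case (3), multiplicative conjugations are automorphisms of $M$. Multiplicative centralizers are therefore sub-skew braces, and $(M,\circ)$ is abelian. Expanding $(a+b)\circ(c+d)$ in the two possible orders now gives $c\ast b+a\ast d=a\ast d+c\ast b$ (cf.\ \cite[Lemma 4.5]{Nas}). The additive subgroup generated by all star products is an ideal, so it is $\{0\}$ or $M$. In both cases $(M,+)$ is abelian. By Lemma \ref{ring} and Theorem \ref{thA}, $M$ is finite.
\end{proof}

\section{Central nilpotency of locally graded Dedekind skew braces}

By Theorem \ref{thA}, sections of locally graded Dedekind skew braces are locally graded, and Lemma \ref{nil} applies to them. The name in the next definition is taken from the analogous class in the theory of rings whose subrings are ideals (see \cite{Kruse} and \cite{AP}).

\begin{defn}
A skew brace $B$ is {\it almost null} if $B'\leq Z(B)$, the group $(B',+)$ embeds in the direct sum $\bigoplus_q\Z/q\Z$ over all primes $q$, and every square-zero element of $B$ is central.
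\end{defn}

\begin{theo}\label{thB}
Let $B$ be a locally graded skew brace, and $p$ a prime.
\begin{itemize}
\item[\textnormal{(1)}] Suppose that $(B,+)$ is non-periodic, or a $p$-group of infinite exponent. Then $B$ is Dedekind if and only if it is almost null. In this case $B$ is centrally nilpotent of class at most $2$, and $B/Z(B)$ embeds in $\bigoplus_q(\Z/q\Z)^2$.
\item[\textnormal{(2)}] If $B$ is Dedekind and $(B,+)$ has exponent $p^e$, then $B$ is centrally nilpotent of class at most $e+1$.
\item[\textnormal{(3)}] If $B$ is Dedekind and $(B,+)$ is periodic, then $B$ is locally finite. It is the restricted direct product of its primary components, and each of these is centrally nilpotent.
\end{itemize}
\end{theo}

For multipermutational braces, the case $e=1$ of (2) is in \cite{BEKP1}. Part (1) rests on the following lemma.

\begin{lem}\label{large}
Let $B$ be a locally graded Dedekind skew brace whose additive group is non-periodic or a $p$-group of infinite exponent. Then every square-zero element is central, and $\gen{b\ast b}$ is finite for every $b\in B$.
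\end{lem}
\begin{proof}
Suppose first that $(B,+)$ is non-periodic. By Lemma \ref{nil}, square-zero elements of infinite order exist and are central. Let $z$ be one of them. If $a$ is square-zero of finite order, then $a+z$ is square-zero of infinite order, so $a$ is central too.

Assume that $c=b\ast b$ generates an infinite sub-skew brace. By Lemma \ref{cyclic}, $\gen c$ is a ring whose additive group is infinite cyclic on $c$. Since $c$ is nil, $c\ast c=0$, and so $c$ is central. We conclude as in \cite{BEKP2}. The operation $\ast$ is biadditive on $\gen b$, and $b\ast(ib+jc)=ic$. Hence $b$ and $c$ form a basis of a free abelian group. Then $\gen{2b}=\gen{2b}_++\gen{4c}_+$ does not contain $b\ast(2b)=2c$, a contradiction.

\smallskip

Suppose now that $(B,+)$ is a $p$-group of infinite exponent. Then $B$ is locally finite by Lemma \ref{nil} (1). We claim that the square-zero elements have unbounded orders. Assume that their orders are at most $p^k$. Let $C=\gen b$, $c=b\ast b$ and $|C'|=p^n$. By Lemma \ref{cyclic}, $C'$ is a ring additively generated by $c$. The element $p^{\lceil n/2\rceil}c$ is square-zero of order $p^{\lfloor n/2\rfloor}$, so $n\leq2k+1$. The group $(C,+)$ is generated by $b$ and $c$, and the powers of $\lambda_b$ preserve each coset of $C'$ in $C$. So the restriction of $\lambda_b$ to $C$ has order dividing $p^{2n}$, and $b^{p^{2n}}$ is square-zero. It follows that $|C/C'|\leq p^{2n+k}$ and $|C|\leq p^{7k+3}$. As $b$ is arbitrary, $(B,+)$ has finite exponent. This contradiction proves the claim.

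Let $a$ be square-zero, let $b\in B$, and let $E=\gen{a,b}$ have order $p^m$. Choose a square-zero element $d$ of order at least $p^{2m}$, and put $z=p^md$. If $\theta$ is one of the three actions of an element of $E$, then $\theta(d)-d\in\gen d\cap E$, so $\theta(z)=z$. Thus $z$ commutes with $a$ and with $b$. In particular, $A=\gen a+\gen z$ is an abelian ideal.

Each of the three actions of $b$ preserves every subgroup of $A$, so it acts on $A$ as multiplication by an integer $t$. (To find $t$, write $A$ as a direct sum of cyclic groups and consider the sum of their generators.) Since $z$ is fixed and has order at least $p^m$, we have $t\equiv1\pmod{p^m}$. Hence $a$ is fixed as well, and $a$ commutes with $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
(1)\quad Let $B$ be Dedekind. Lemma \ref{large} applies to $B/E$ for every finite ideal $E$. Let $C=\gen{a_1,\ldots,a_k}$. The ideal $\sum_i\gen{a_i\ast a_i}$ is finite and each $a_i$ is central modulo it, so $C'$ is finite. By Lemma \ref{grun}, the elements of $C'/\Gamma_4(C)$ are square-zero, so they are central in $B/\Gamma_4(C)$. Thus $\Gamma_3(C)=\Gamma_4(C)$. This ideal is zero because $C$ is centrally nilpotent, and therefore $C'\leq Z(B)$. It follows that $B'\leq Z(B)$, and $\ast$ is biadditive.

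Applying Lemma \ref{large} to $B/\gen{a\ast a}$, we get
\begin{equation}\label{null}
a\ast b,\quad b\ast a,\quad [a,b]_+\ \in\ \gen{a\ast a}_+\qquad\text{for all }a,b\in B.
\end{equation}
For a prime $q$, this gives $q(a\ast a)=(qa)\ast a\in\gen{q^2(a\ast a)}_+$. So the order $m$ of $a\ast a$ is square-free. Replacing $a$ by $(m/q)a$ for the primes $q$ dividing $m$, we see that $B'$ is generated by those elements $a\ast a$ which have prime order.

We now use an argument from the proof of \cite[Corollary 3.12]{CDDFT}. Suppose that $a\ast a$ and $b\ast b$ generate different subgroups of the same prime order. Then $a\ast b=b\ast a=0$ by \eqref{null}, and
$$a\ast a=a\ast(a+b)\in\gen{(a+b)\ast(a+b)}_+=\gen{a\ast a+b\ast b}_+,$$
which is false. Hence $B'$ embeds in $\bigoplus_q\Z/q\Z$, and $B$ is almost null.

Conversely, let $B$ be almost null, and let $a\ast a$ have order $m$. Then $ma$ is square-zero, hence central. So $a\ast b$, $b\ast a$ and $[a,b]_+$ are annihilated by $m$. The elements of $B'$ annihilated by $m$ form the subgroup $\gen{a\ast a}_+$. Thus \eqref{null} holds, and every sub-skew brace is an ideal.

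This argument also shows that the elements of $B/Z(B)$ have square-free orders. On the $q$-component of $B/Z(B)$, the map $a\mapsto a\ast a$ is a quadratic form over $\mathbb F_q$ without non-trivial zeros. As in \cite{BEKP1}, Chevalley's theorem shows that this component has dimension at most $2$.

\medskip

\noindent(2)\quad By Lemma \ref{nil} (1) we may assume that $B$ is finite. Write $\Gamma_n=\Gamma_n(B)$. For $m\geq2$, the factor $A=\Gamma_m/\Gamma_{m+2}$ is abelian, and $A/pA$ is a central factor of $B$ by Lemma \ref{nil} (2). Therefore $\Gamma_{m+1}/\Gamma_{m+2}\leq pA$.

We claim that, for $n\geq2$, every $y\in\Gamma_{n+1}$ equals $px$ for some $x\in\Gamma_n$. Suppose that $y=px+y'$ with $x\in\Gamma_n$, $y'\in\Gamma_{m+1}$ and $m\geq n$. This holds initially with $x=0$ and $m=n$. There is $x'\in\Gamma_m$ with $y'\equiv px'$ modulo $\Gamma_{m+2}$. By Lemma \ref{grun}, $[x',x]_+\in\Gamma_{m+2}$, so $y\equiv p(x+x')$ modulo $\Gamma_{m+2}$. We may thus increase $m$ until $y'=0$, which proves the claim. Applying it $e$ times, we find that every element of $\Gamma_{e+2}$ has the form $p^ex$, and so is zero.

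\medskip

\noindent(3)\quad By Lemma \ref{nil}, $B$ is locally finite and $(B,+)$ is locally nilpotent. The primary components of $(B,+)$ are characteristic subgroups, hence ideals, and $B$ is their restricted direct product. Each of them is covered by (1) or (2).
\end{proof}

\begin{cor}\label{corB}
Let $B$ be a locally graded Dedekind skew brace. If only finitely many primes occur as orders of elements of $(B,+)$, or of $(B,\circ)$, then $B$ is centrally nilpotent. If $(B,+)$ is torsion-free, then $B$ is abelian.
\end{cor}
\begin{proof}
If $(B,+)$ is non-periodic, both statements follow from Theorem \ref{thB} (1). Otherwise apply Theorem \ref{thB} (3), noting that the two sets of primes agree in a locally finite skew brace.
\end{proof}

The skew braces in \cite[Corollary 3.9]{CDDFT} have a finite series with trivial factors, so all their elements are nil. Hence Corollary \ref{corB} answers (Q3).

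We turn to solutions. Let $(X,r)$ be a bijective non-degenerate solution of the Yang--Baxter equation with $X\neq\emptyset$, and let $G=G(X,r)$ be its structure skew brace (see \cite{GV,SV}). The image of $X$ is $\lambda$-invariant and generates $(G,+)$, and this group maps onto $\Z$. If $r$ is involutive, then $(G,+)$ is free abelian on $X$ and $r(x,y)=(\lambda_x(y),\lambda^{-1}_{\lambda_x(y)}(x))$. The second part of the next result removes the additional hypotheses from \cite[Corollaries 5 and 6]{BEKP2}.

\begin{cor}
Suppose that $G(X,r)$ is Dedekind. If $X$ is finite, then $G(X,r)$ is almost null. If $r$ is involutive, with $X$ of any cardinality, then $r(x,y)=(y,x)$ for all $x,y\in X$.
\end{cor}
\begin{proof}
If $X$ is finite, then the trivial ideal $\Ker(\lambda)$ has finite quotient. So all elements of $G$ are nil, and Theorem \ref{thB} (1) applies.

Let $r$ be involutive and $n\geq2$. Since $nG$ is an ideal, $\lambda_g(x)-x\in nG$ for $g\in nG$ and $x\in X$. As $x$ and $\lambda_g(x)$ belong to the basis $X$, they are equal. Hence $G=2G+3G\leq\Ker(\lambda)$.
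\end{proof}

The bound $e+1$ in Theorem \ref{thB} (2) is attained for every $e$ when $p=2$.

\begin{ex}
For each $e\geq1$ there is a finite Dedekind skew brace of additive exponent $2^e$ and central nilpotency class $e+1$.
\end{ex}
\begin{proof}
On $B=\Z/2^{e+1}\Z$, let $\circ$ be the usual addition and put $a\oplus b=a+(-1)^ab$. Then $(B,\oplus,\circ)$ is a skew brace with $\lambda_a(b)=(-1)^ab$; it is an instance of \cite[Lemma 4.10]{CDDFT}. Its additive group is dihedral of exponent $2^e$. The proper sub-skew braces are the subgroups of the group of even residues, and these are ideals. We have $1\ast b=-2b$ when $b=1$ or $b$ is even. Hence $0\neq(-2)^e\in\Gamma_{e+1}(B)$.
\end{proof}

\section{Infinite braces without proper sub-skew braces}

We now show that the obstruction in Theorem \ref{thA} does occur. Throughout this section, $K$ is $\mathbb Q$ or a field of prime order, and $V$ is a $K$-vector space of countably infinite dimension.

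\begin{theo}\label{thC}
There are $2^{\aleph_0}$ pairwise non-isomorphic braces $M$ such that $(M,+)=V$, the group $(M,\circ)$ is free of countably infinite rank, and the only sub-skew braces of $M$ are $\{0\}$ and $M$. Each of them is Dedekind and has zero socle, so it is not hypercentral.
\end{theo}

If a group $G$ of affine bijections acts regularly on a vector space, let $g_a$ be the element of $G$ sending $0$ to $a$. Then $a\circ b=g_a(b)$ defines a brace with multiplicative group isomorphic to $G$, in which $\lambda_a$ is the linear part of $g_a$ (see \cite[Theorem 4.2]{GV}). Gong \cite{Gong} recently obtained in this way a brace on $\Z^2$ with a free multiplicative group. That brace has the proper sub-skew braces $n\Z^2$, and our task is to exclude all such substructures. We construct the action by successive extensions of partial maps, a method familiar from permutation representations of free groups (see for instance \cite{Dixon}).

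\medskip

Let $F$ be the free group on the {\it generators} $t_1,t_2,\ldots$, and call the elements $t_n^{\pm1}$ {\it letters}. An affine subspace of $V$ is a coset of a linear subspace, or the empty set.

\begin{defn}
A {\it partial action} assigns to each generator $t$ an affine bijection $t\colon D(t)\to D(t^{-1})$ between finite-dimensional affine subspaces of $V$, and to $t^{-1}$ its inverse, subject to two conditions.
\begin{itemize}
\item All but finitely many generators are {\it unused}, that is, have empty domain.
\item Consider the graph on $V$ with one edge from $x$ to $t(x)$ for each generator $t$ and each $x\in D(t)$. Every connected component of this graph is a finite tree. In particular, there are no loops or multiple edges.
\end{itemize}
A point is {\it isolated} if it lies in no domain $D(s)$, where $s$ ranges over the letters. A {\it completion} is an action of $F$ on $V$ by affine bijections which extends the given maps.
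\end{defn}

There are two basic ways to extend a partial action.

\begin{itemize}
\item[(J)] If $x$ and $y$ lie in different components, take an unused generator $t$, and put $D(t)=\{x\}$ and $t(x)=y$. This joins two finite trees by an edge.

\item[(E)] Let $s$ be a letter and $x\notin D(s)$. Choose a finite-dimensional linear subspace $W$ containing $x$ and all the domains, and a vector $e\notin W$. Extend $s$ affinely to the affine span of $D(s)\cup\{x\}$ by putting $s(x)=e$.
\end{itemize}

In (E), the new points of $D(s)$ lie in $W$. Their images are distinct and lie outside $W$, so they were isolated. Thus each point of $W$ acquires at most one new leaf, and the result is a partial action. Moreover,
\begin{equation}\label{fresh}
\text{after (E), only $D(s^{-1})$ is not contained in $W$, and only $D(s)$ has gained points of $W$.}
\end{equation}

A {\it block} of a completion is a non-empty set $S\subseteq V$ which is closed under $(x,y,z)\mapsto x-y+z$, and which satisfies $gS=S$ or $gS\cap S=\emptyset$ for each $g\in F$. Since $F$ acts affinely, the image of a block under an element of $F$ is a block. The next two lemmas allow us to force blocks to be the whole of $V$.

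\begin{lem}\label{word}
Let $v\neq1$ be a cyclically reduced word in $F$, and let $q\in V$. Every partial action has an extension with the following property. In any of its completions, if $S$ is a block with $q\in S=vS$, then some block $gS$ with $g\in F$ is stabilized by a generator.
\end{lem}
\begin{proof}
Write $v=s_\ell\cdots s_1$ as a reduced product of letters, and define $s_i$ for all $i\in\Z$ by $s_{i+\ell}=s_i$. Then $s_{i+1}\neq s_i^{-1}$ for every $i$. Starting from $x_0=q$, define points by the rule $x_i=s_i(x_{i-1})$, going as far as possible in both directions. This walk does not backtrack and takes place in a finite tree. So $x_i$ is defined exactly for $i$ in a finite interval $m\leq i\leq n$, and
$$x_n\notin D(s_{n+1}),\qquad x_m\notin D(s_m^{-1}).$$

Apply (E) to the letter $s_{n+1}$ and the point $x_n$. The subspace $W$ contains $x_m,\ldots,x_n$. The new point $x_{n+1}$ lies outside $W$ and $s_{n+2}\neq s_{n+1}^{-1}$, so $x_{n+2}$ is undefined by \eqref{fresh}. At the other end, $x_{m-1}$ can become defined only if $s_m=s_{n+1}^{-1}$. If it does, it lies outside $W$, and $x_{m-2}$ is undefined because $s_{m-1}^{-1}\neq s_m=s_{n+1}^{-1}$. Thus $n$ increases by one, and $m$ decreases by at most one.

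If $n-m$ is congruent to $-1$ or $-2$ modulo $\ell$, then $s_m$ is $s_{n+1}$ or $s_{n+2}$. Neither equals $s_{n+1}^{-1}$, so in these cases $m$ does not change. By repeating the step we therefore reach a partial action in which $n-m$ is a multiple of $\ell$, $n-m\geq2\ell$, and the last step left $m$ unchanged.

Let $W$ be the subspace used in that last step, and put
$$D=D(s_n^{-1}),\qquad x=x_{m+\ell},\qquad r=x_n-x+x_m.$$
We have $x,x_m\in W$ and $x_n\notin W$, so $r\notin W$. Since $s_m=s_{m+\ell}=s_n$, we have $x,x_n\in D$ and $x_m\notin D$, so $r\notin D$. By \eqref{fresh}, $r$ is isolated. As $r\neq x$, we may use (J) to put $t(x)=r$ for an unused generator $t$.

Consider a completion and a block $S$ with $q\in S=vS$. Define $h_i\in F$ for $i\in\Z$ by $h_0=1$ and $h_i=s_ih_{i-1}$. Then $x_i=h_i(q)$ and $h_{i+\ell}=h_iv$, so $h_iS$ depends only on $i$ modulo $\ell$. The block $h_mS$ contains $x_m$, $x$ and $x_n$, and hence $r$. Since $t(x)=r$, it is stabilized by $t$.
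\end{proof}

\begin{lem}\label{letter}
Let $u$ be a generator, and let $q,y\in V$. Every partial action has an extension with the following property. In any of its completions, every block $S$ with $q\in S=uS$ contains $y$.
\end{lem}
\begin{proof}
The points $u^i(q)$ which are defined form a finite path. Let $x_-\notin D(u^{-1})$ be its first point and $x_+\notin D(u)$ its last. Choose a finite-dimensional subspace $W$ containing $q$, $y$ and all the domains. Choose $e_0,e_1,e_2$ linearly independent modulo $W$. By \eqref{fresh}, we may apply (E) three times in succession, with the subspaces $W$, $W+Ke_1$ and $W+Ke_1+Ke_2$, to put
$$u(x_+)=e_1,\qquad u(e_1)=e_2,\qquad u^{-1}(x_-)=e_0.$$
Now $D(u)\subseteq W+Ke_0+Ke_1$ and $D(u^{-1})\subseteq W+Ke_1+Ke_2$, while all other domains lie in $W$. Hence a point of $W\oplus Ke_0\oplus Ke_1\oplus Ke_2$ is isolated if its $e_0$- and $e_2$-coordinates are both non-zero.

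Put $r=e_0-q+e_2$ and $r'=e_0-e_1+e_2$. Let $L$ be the line through $q$ and $r$, and $L'$ the line through $r'$ and $y$. Take an unused generator $t$, and define $t\colon L\to L'$ by
$$t\big(q+\alpha(r-q)\big)=r'+\alpha(y-r')\qquad(\alpha\in K).$$
Modulo $W$, the points of $L\setminus\{q\}$ have coordinates $(\alpha,0,\alpha)$ with $\alpha\neq0$. Those of $L'\setminus\{y\}$ have coordinates $(\beta,-\beta,\beta)$ with $\beta\neq0$. These two sets are disjoint and consist of previously isolated points, each of which lies on exactly one new edge. So the new edges attach the leaf $r'$ to $q$, attach the leaf $r$ to $y$, and pair off some other isolated points. The result is a partial action.

In a completion, a block $S$ with $q\in S=uS$ contains $e_0,e_1,e_2$, and hence $r$ and $r'$. From $t(q)=r'$ we get $tS=S$. Therefore $y=t(r)\in S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
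Fix linearly independent vectors $a,w\in V$. Start from the partial action in which only $t_1$ is used, with
\begin{equation}\label{start}
t_1(\alpha w)=a+\alpha w\qquad(\alpha\in K).
\end{equation}
Consider the following requirements:
\begin{itemize}
\item for each letter $s$ and each $x\in V$, that $x\in D(s)$;
\item for each $x,y\in V$, that $x$ and $y$ lie in the same component;
\item for each pair $(v,q)$, the property in Lemma \ref{word};
\item for each triple $(u,q,y)$, the property in Lemma \ref{letter}.
\end{itemize}
There are countably many of them, since $V$ is countable. Each can be met by extending any given partial action, using (E), (J) or the relevant lemma. Once met, it remains so in all further extensions. Meeting them one at a time gives an ascending chain of partial actions, whose union is an action of $F$ on $V$ by affine bijections. The graph of this action is connected and has no cycles. So the action is transitive, and no non-empty reduced word fixes a point. The action is therefore regular, and it defines a brace $M$ with $(M,+)=V$ and $(M,\circ)\simeq F$.

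Let $S$ be a sub-skew brace containing some $b\neq0$. It is an additive subgroup, and the sets $gS$ are its left cosets in $(M,\circ)$. Hence $S$ is a block, and $g_bS=S$. Write $g_b=hvh^{-1}$ with $v\neq1$ cyclically reduced. The block $h^{-1}S$ is stabilized by $v$. By the third group of requirements, some block $gS$ is stabilized by a generator. By the fourth, $gS=V$. Thus $S=M$. In particular, $M$ is Dedekind, and $\Soc(M)=\{0\}$ because $M$ is not abelian.

\smallskip

It remains to count isomorphism classes. After each step of the construction, insert an extra application of Lemma \ref{letter} with $u=t_1$, $q=0$ and a freely chosen $y\in\{0,a\}$. Make all other choices by a fixed rule. Since $t_1=g_a$, the points in the proof of that lemma are $e_0=a^i$, $e_1=a^j$ and $e_2=a^{j+1}$ in the final brace. The integers $i,j$ depend only on the partial action before the inserted step. Moreover, $t=g_{r'}$, so
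$$(a^i-a^j+a^{j+1})\circ(a^i+a^{j+1})=y.$$
Take two different sequences of choices of $y$, and consider this equation at the first place where they differ. It shows that no isomorphism between the two resulting braces sends $a$ to $a$. We obtain $2^{\aleph_0}$ non-isomorphic pairs $(M,a)$. A countable brace accounts for only countably many such pairs, and the result follows.
\end{proof}

Taking $K=\mathbb Q$ gives non-trivial Dedekind braces in which both groups are torsion-free. So the hypothesis of being locally graded cannot be omitted from Corollary \ref{corB}. The next example answers (Q2), including its torsion-free version.

\begin{ex}\label{exsocle}
If $|K|>2$, there is a Dedekind brace $B$ with additive group $V\oplus K$ whose hypercentre is zero, and whose socle and hypersocle are both $A=\{0\}\oplus K$.
\end{ex}
\begin{proof}
Let $M$ be one of the braces just constructed, and choose a linear map $\varphi\colon V\to K$ with $\varphi(w)=1$. As $F$ is free, we may let it act affinely on $V\oplus K$ by
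$$t_1(x,\alpha)=\big(t_1(x),\alpha+\varphi(x)\big),\qquad t_2(x,\alpha)=\big(t_2(x),-\alpha\big),\qquad t_n(x,\alpha)=\big(t_n(x),\alpha\big)\quad(n\geq3).$$
These maps normalize the group $T$ of translations by elements of $A$. The group $F$ permutes the cosets of $A$ regularly, and $T$ is regular on each coset. So $TF$ acts regularly on $V\oplus K$, and it defines a brace $B$. The projection $\pi\colon B\to M$ is a homomorphism with kernel $A$. We have $A\leq\Soc(B)$, and each $\lambda_b$ acts on $A$ as $\pm1$. Hence every subgroup of $A$ is an ideal of $B$.

Let $S$ be a sub-skew brace not contained in $A$. Then $\pi(S)=M$. Given $\alpha\in K$, choose $b,c\in S$ with $\pi(b)=a$ and $\pi(c)=\alpha w$. The map $\lambda_b$ is the linear part of $t_1$ on $V\oplus K$, so \eqref{start} gives $b\ast c=(0,\alpha)$. Thus $A\leq S$ and $S=B$. This shows that $B$ is Dedekind.

Since $\Soc(M)=\{0\}$, the socle and the hypersocle of $B$ equal $A$. An element of $Z(B)$ lies in $A$ and is fixed by the linear part of $t_2$, which acts on $A$ as $-1$. Therefore $Z(B)=\{0\}$.
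\end{proof}

The braces of Theorem \ref{thC} can have an additive group of prime exponent, but their multiplicative groups are torsion-free. We have not settled the following case.

\begin{quest}
Is a Dedekind skew brace hypercentral when both of its groups are periodic?
\end{quest}

\end{document}
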